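\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introA}{Theorem~\ref{thm:main}}
\newtheorem*{introB}{Corollary~\ref{cor:independent}}
\newtheorem*{introC}{Theorem~\ref{thm:genus}}
\newtheorem*{introD}{Corollary~\ref{cor:genus}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Al}{\mathcal{A}_0}
\newcommand{\Bl}{\mathcal{B}\ell_0}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\rank}{\operatorname{rank}}

\title{Iterated Doubling, Knot Concordance and the Slice Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

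\begin{document}

\begin{abstract}
Cochran, Harvey and Leidy showed that the iterated doubles $J_n(K)$ patterned on the knot $9_{46}$ have infinite concordance order once the signature integral $\rho_0(K)$ exceeds a constant in absolute value. We show that this constant can be taken to be zero for every $n$, and that the topological concordance class of $J_n(K)$ determines $\rho_0(K)$. For doubling operators whose Blanchfield form has a pole at a root of unity, we strengthen their conclusion instead: the topological slice genus of the multiples grows linearly, even modulo $(n.5)$-solvable knots. Consequently, for every $n$ there are $(n)$-solvable knots of arbitrarily large slice genus. This answers a question of Cha that had been settled only for $n\le 2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We give two new ways of applying Blanchfield duality to iterated satellite knots. The first yields the sharp form of the main theorem of Cochran, Harvey and Leidy in \cite{CHL07}. The second yields lower bounds for the slice genus that remain effective arbitrarily deep in the Cochran--Orr--Teichner filtration.

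The \emph{slice genus} $g_4(K)$ of a knot $K\subset S^3$ is the least genus of a locally flat oriented surface in $B^4$ with boundary $K$, and $K$ is \emph{slice} if $g_4(K)=0$. We write $\mathcal{C}$ for the topological knot concordance group, and $\rho_0(K)$ for the average over the unit circle of the Levine--Tristram signature function of $K$. Our obstructions are topological, so they also apply in the smooth category.

The ribbon knot $9_{46}$ bounds a genus one Seifert surface with two untwisted, unknotted bands. Put $J_0(K)=K$, and let $J_{n+1}(K)$ be the result of tying both bands into the knot $J_n(K)$. These knots were considered by Casson, Gordon and Gilmer; see \cite{CHL07} for their history. They are slice if $K$ is, and for $n\ge2$ neither the Seifert form nor Casson--Gordon invariants distinguish them from slice knots. Indeed, if $K$ has Arf invariant zero, then $J_n(K)$ lies in the term $\FF_n$ of the filtration
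$$
\cdots\subseteq\FF_{n.5}\subseteq\FF_n\subseteq\cdots\subseteq\FF_{0.5}\subseteq\FF_0\subseteq\mathcal{C}
$$
of \cite{COT}, whose definition we recall in Section~\ref{sec:filtration}. Cochran and Teichner \cite{CT} first showed, using other knots, that each $\FF_n/\FF_{n.5}$ has positive rank.

The main theorem of \cite{CHL07} provides constants $C_n$ such that, if $|\rho_0(K)|>C_n$, then no non-zero multiple of $J_n(K)$ is rationally $(n.5)$-solvable. In \cite{CHL09} the same authors made the constant independent of $n$ and proved that $\FF_n/\FF_{n.5}$ has infinite rank. They also showed that if $J_2(K)$ is slice then $\rho_0(K)\in\{0,D\}$. The number $D$ comes from a metabelian $\rho$-invariant of $9_{46}$ that they were unable to compute (see also \cite{CHL10}). Later, Cha \cite{Cha16} found explicit upper bounds for Cheeger--Gromov constants such as $C_n$, and further independent families of iterated satellites were constructed in \cite{CHL11,Da,CK}. To our knowledge, the hypothesis $\rho_0(K)\ne0$ was known to suffice only for $n\le1$ (see \cite[Theorem 5.2]{COT2}). We prove that it always does.

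\begin{introA}
If $\rho_0(K)\neq0$ then, for every $n\ge0$, no non-zero multiple of $J_n(K)$ is rationally $(n.5)$-solvable. In particular $J_n(K)$ has infinite order in $\mathcal{C}$.
\end{introA}

For example, this applies when $K$ is a single trefoil. The proof also compares different input knots.

\begin{introB}
If $J_n(K)$ and $J_n(K')$ are equal in $\mathcal{C}/\FF_{n.5}$, then $\rho_0(K)=\rho_0(K')$. If the numbers $\rho_0(K_i)$ are linearly independent over $\Q$, then the knots $J_n(K_i)$ are linearly independent in $\mathcal{C}/\FF_{n.5}$.
\end{introB}

To say that $J$ has infinite order is to say that $g_4(NJ)\ge1$ for all $N\neq0$. Larger lower bounds have been much harder to obtain. Gilmer \cite{Gi} found algebraically slice knots of large slice genus, and Cha \cite{Cha08} found such knots with vanishing Casson--Gordon invariants. Cha asked whether each $\FF_n$ contains knots of arbitrarily large slice genus \cite[Remark 5.6]{Cha08}. Cha, Miller and Powell \cite{CMP} proved this for $n=2$, using connected sums of different knots chosen according to the desired genus. They conjectured that it holds for all $n$, and more strongly that the multiples of any non-torsion $(n)$-solvable knot have unbounded slice genus \cite[Question 1.1, Conjecture 1.3]{CMP}.

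Our results on this question concern the generalized doubling of \cite{CHL07}. Let $R$ be a knot and let $\eta_1,\dots,\eta_s\subset S^3-R$ form a trivial link in $S^3$. Replace a tubular neighborhood of each $\eta_i$ by the exterior of a knot $K_i$, so that the meridian of $K_i$ becomes the longitude of $\eta_i$ and the longitude of $K_i$ becomes the reversed meridian of $\eta_i$. This turns $R$ into a knot $R(\eta_i;K_i)$ in $S^3$, said to be obtained by \emph{infection}. If $R$ is slice and each $\eta_i$ has linking number zero with $R$, then
$$
\RR(K)=R(\eta_1,\dots,\eta_s;K,\dots,K)
$$
defines a \emph{doubling operator} $\RR$. Call $\zeta\in\mathbb{C}-\{0\}$ a \textbf{pole} of $\RR$ if it is a pole of one of the values $\Bl(\eta_i,\eta_j)\in\Q(t)/\Q[t^{\pm1}]$ of the classical Blanchfield form of $R$. By \cite[Theorem 4.12]{CHL07}, if each of $\RR_1,\dots,\RR_n$ has a pole and $|\rho_0(K)|$ is large, then
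$$
P_n(K)=\RR_n\circ\dots\circ\RR_1(K)
$$
has infinite order modulo $\FF_{n.5}$. When the poles are roots of unity, much more is true. Below, $U$ is the unknot.

\begin{introC}
Suppose that $\RR_1$ has a pole and that, for $2\le j\le n$, $\RR_j$ has a pole that is a root of unity of order $d_j$. Put $c_1=1$ and $c_j=1+2d_jc_{j-1}$, and let $C$ be the Cheeger--Gromov constant of the zero surgery on $P_n(U)$. If $|\rho_0(K)|>C$ then, for all $N\in\Z$ and all $L\in\FF_{n.5}$,
$$
g_4\big(NP_n(K)\,\#\,L\big)\ \ge\ \frac{|\rho_0(K)|-C}{4+2c_n|\rho_0(K)|}\,|N|.
$$
\end{introC}

\begin{introD}
For every $n\ge1$ there is a knot $J\in\FF_n$ of Seifert genus two such that $g_4(NJ\,\#\,L)\ge |N|/12^n$ for all $N\in\Z$ and all $L\in\FF_{n.5}$.
\end{introD}

This answers Cha's question for all $n$. It also shows that every $\FF_n$ contains knots whose stable $4$-genus $\lim g_4(NJ)/N$, in the sense of Livingston \cite{Li}, is positive.

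\textbf{Remark}: The poles of the $9_{46}$ operator are $2$ and $1/2$. Thus Theorem~\ref{thm:genus} does not apply to $J_n(K)$ for $n\ge2$, and we make no claim about the growth of the slice genus for that family. The examples of \cite{CMP} are also $2$-bipolar and bound gropes of height four. We do not consider those properties here.

\section{Higher-Order Signatures and a Cobordism for Calculating Them}\label{sec:signatures}

This section collects the facts about von Neumann $\rho$-invariants that we use, and describes the cobordism from which our $4$-manifolds are assembled.

Manifolds are topological and oriented, and are compact unless they are infinite covers. We write $M_K$ for the zero surgery on $K$ and $\Al(K)$ for its rational Alexander module. Modules are right modules, and forms are conjugate-linear in the first variable. The \emph{rational derived series} \cite{Ha} of a group $\pi$ is given by $\pi^{(0)}_r=\pi$ and
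$$
\pi^{(k+1)}_r=\ker\big(\pi^{(k)}_r\to H_1(\pi^{(k)}_r;\Q)\big).
$$
It is preserved by homomorphisms and contains the derived series $\pi^{(k)}$. Each $\pi/\pi^{(k)}_r$ is poly-(torsion-free abelian), or \textbf{PTFA}. If $\G$ is PTFA then $\Q\G$ has a skew field of fractions $\KK\G$. For a $4$-manifold $W$ with a coefficient system $\phi:\pi_1(W)\to\G$, let $r(W,\phi)$ be the rank of the intersection form on $H_2(W;\KK\G)$. The $\rho$-invariant of a disconnected $3$-manifold is the sum over its components, and it changes sign with the orientation.

\begin{prop}\label{prop:facts}
Let $\phi$ denote a coefficient system with values in a PTFA group $\G$.
\begin{enumerate}
\item For a $4$-manifold $W$ we have $\rho(\partial W,\phi)=\sigma^{(2)}_\G(W,\phi)-\sigma(W)$ and $|\sigma^{(2)}_\G(W,\phi)|\le r(W,\phi)$ \cite[Section 5]{COT}, \cite{LS}.
\item For a $4$-manifold $W$ we have $\dim H_2(W;\KK\G)\le\beta_2(W)$ \cite[Proposition 2.1]{Cha08}.
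\item If $\phi$ is non-trivial on $\pi_1(M_K)$, then $H_*(M_K;\KK\G)=0$ \cite[Propositions 2.9, 2.11]{COT}.
\item If $\phi(\pi_1(M_K))$ is abelian, then $\rho(M_K,\phi)$ is $\rho_0(K)$ when $\phi$ is non-trivial and $0$ when $\phi$ is trivial \cite[Proposition 5.1]{COT2}.
\item Each closed $3$-manifold $M$ has a \emph{Cheeger--Gromov constant} $C$, such that $|\rho(M,\phi)|<C$ for all $\G$ and $\phi$ \cite{ChG}.
\end{enumerate}
\end{prop}

After an infection we continue to write $\eta_i$ for the longitude of $\eta_i$, which is the meridian of $K_i$.

\begin{lem}[{\cite[Lemma 2.4]{CHL07}, \cite[Lemma 2.3]{CHL09}}]\label{lem:additivity}
Let $L$ be obtained from $R$ by infection along curves $\eta_i\in\pi_1(M_R)^{(n)}$, using $K$ each time. Let $\phi:\pi_1(M_L)\to\G$, where $\G$ is PTFA and $\G^{(n+1)}=1$. Then there is $\phi_R:\pi_1(M_R)\to\G$ with
$$
\rho(M_L,\phi)=\rho(M_R,\phi_R)+e\,\rho_0(K),
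$$
where $e$ is the number of $i$ such that $\phi(\eta_i)\neq1$.
\end{lem}

Now let $L=R(\eta_i;K_i)$, where $R$ is a ribbon knot, and let $Y$ be the exterior of a ribbon disk for $R$. Thus $\partial Y=M_R$, $\beta_2(Y)=0$, and $\pi_1(M_R)\to\pi_1(Y)$ is onto. Form
$$
Z=Y\cup\coprod_i\big(M_{K_i}\times[0,1]\big)
$$
by identifying a tubular neighborhood of $\eta_i$ in $\partial Y$ with the surgery solid torus in $M_{K_i}\times\{1\}$, so that $\partial Z=M_L\sqcup\coprod_i-M_{K_i}$. We call $Z$ a \textbf{capped cobordism}. It is the infection cobordism of \cite[Section 2]{CHL07} with one end filled in by $Y$, as in \cite{CHL09}. Taking $R=U$ and the $\eta_i$ to be meridians gives a capped cobordism from the zero surgery on a connected sum to the zero surgeries on its summands.

\begin{lem}\label{lem:Z}
A capped cobordism has the following properties.
\begin{enumerate}
\item The map $\pi_1(M_L)\to\pi_1(Z)$ is onto. Its kernel is normally generated by the longitudes of the $K_i$, together with any set of curves in $M_R-\bigcup\eta_i$ that normally generates the kernel of $\pi_1(M_R)\to\pi_1(Y)$. Also $H_1(M_L)\cong H_1(Z)$.
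\item For any PTFA coefficient system $\phi:\pi_1(Z)\to\G$, the images of the $H_2(M_{K_i};\KK\G)$ span $H_2(Z;\KK\G)$, and $\rho(M_L,\phi)=\sum_i\rho(M_{K_i},\phi)$.
\item If $W'$ is obtained by attaching $\pm Z$ to a $4$-manifold $W$ along a boundary component $\mp M_L$, then $r(W',\phi)=r(W,\phi)$ for every PTFA coefficient system $\phi$ on $W'$.
\end{enumerate}
\end{lem}

\begin{proof}
The longitude of $K_i$ is the reversed meridian of $\eta_i$. Killing these curves in $\pi_1(M_L)$ therefore gives the free product of $\pi_1(M_R)$ and the $\pi_1(M_{K_i})$, modulo relations equating each $\eta_i$ with the meridian of $K_i$. The group $\pi_1(Z)$ has the same description with $\pi_1(Y)$ in place of $\pi_1(M_R)$. This proves (1).

For the rest, use $\KK\G$ coefficients. If $\phi(\eta_i)\ne1$ then $H_1(\eta_i\times D^2)=0$. If $\phi(\eta_i)=1$ then $\phi$ is trivial on $M_{K_i}$. In both cases $H_1(\eta_i\times D^2)\to H_1(M_{K_i})$ is injective. Since $H_2(Y)=0$ by Proposition~\ref{prop:facts}(2), the Mayer--Vietoris sequence gives the first claim of (2). So $H_2(Z)$ comes from $\partial Z$, and the intersection form vanishes. This holds for the trivial coefficient system too, and Proposition~\ref{prop:facts}(1) completes the proof of (2).

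If $\phi$ is non-trivial on $M_L$ then $H_1(M_L)=0$. Otherwise, by (1), $\phi$ is trivial on $Z$ and $H_1(M_L)\to H_1(Z)$ is injective. In both cases $H_2(W)\oplus H_2(Z)\to H_2(W')$ is onto. Classes from $Z$ are orthogonal to one another and to classes from $W$, which proves (3).
\end{proof}

\section{Blanchfield forms and the rank of the intersection form}\label{sec:blanchfield}

An infection is seen by a $\rho$-invariant only if the infection curve survives in the coefficient group. The key idea of \cite[Theorem 3.4]{CHL07} is that survival can be deduced from the \emph{classical} Blanchfield form of a knot exterior lying in the boundary of the $4$-manifold. We need a version of this with an error term, and with no assumption on the rest of the boundary. The error term has the same origin as in the genus bounds of Gilmer \cite{Gi} and Cha \cite[Section 3]{Cha08}.

Let $X$ be a $4$-manifold, possibly disconnected, with a coefficient system $\phi$ in a PTFA group $\La$, and let $\widetilde X$ be the associated $\La$-cover. Let $E_1,\dots,E_N\subset\partial X$ be disjoint knot exteriors, oriented as subsets of $\partial X$, on each of which $\phi$ has infinite cyclic image. Choose a component $\widetilde E_i\subset\widetilde X$ of the preimage of $E_i$. It is the infinite cyclic cover of $E_i$, and its deck transformation $t$ is the action of the image $x_i\in\La$ of the meridian.

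Let $\gamma_1,\dots,\gamma_u$ be $1$-cycles, each lying in the interior of some $\widetilde E_i$. Define a $u\times u$ matrix $B$ over $\KK\La$ as follows. If $\gamma_j$ and $\gamma_k$ lie in the same $\widetilde E_i$, then $B_{jk}$ is obtained by substituting $x_i$ for $t$ in a rational function representing $\Bl(\gamma_j,\gamma_k)$. Otherwise $B_{jk}=0$. A \emph{matrix of relations} is a matrix $\Theta$ over $\Q\La$ with $u$ rows, each of whose columns $\theta$ satisfies $\sum_j\gamma_j\theta_j=0$ in $H_1(X;\Q\La)$. Write $\Theta^*$ for its conjugate transpose.

\begin{thm}\label{thm:rank}
Suppose that $H_2(X;\Q\La)$ contains $2h$ classes whose intersection matrix is invertible over $\Q\La$. Then for every matrix of relations $\Theta$ there is a matrix $G$ over $\KK\La$, of rank at most $r(X,\phi)-2h$, such that all entries of $\Theta^*B\Theta-G$ lie in $\Q\La$.
\end{thm}

\begin{proof}
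Let $\lambda$ denote equivariant intersection numbers, in $\widetilde X$ or in its boundary. The Alexander module of a knot is torsion, so $\gamma_j=\partial v_j$ for a $2$-chain $v_j$ in the relevant $E_i$ with coefficients in $\Q(x_i)\subset\KK\La$. By the definition of the Blanchfield form,
$$
\lambda(\gamma_j,v_k)\equiv B_{jk}\pmod{\Q\La},
$$
where $\gamma_j$ is first moved into general position.

For each column $\theta$ of $\Theta$, choose a $2$-chain $z_\theta$ in $X$ with $\Q\La$ coefficients and with boundary $\sum\gamma_j\theta_j$. We may assume that it is a product in a collar of $\partial X$. Then
$$
w_\theta=z_\theta-\sum_jv_j\theta_j
$$
is a cycle with $\KK\La$ coefficients. The $2h$ given classes have representatives that miss the collar, so their intersection numbers with $w_\theta$ lie in $\Q\La$. Since their intersection matrix is invertible over $\Q\La$, we may add a $\Q\La$-linear combination of them to $z_\theta$ so that $w_\theta$ is orthogonal to all of them. On their orthogonal complement in $H_2(X;\KK\La)$ the intersection form has rank $r(X,\phi)-2h$. Hence the matrix $\big(\lambda(w_\theta,w_{\theta'})\big)$ has at most this rank.

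To compute $\lambda(w_\theta,w_{\theta'})$, push $w_{\theta'}$ halfway into the collar. It then misses the chains $v_j\subset\partial X$ that occur in $w_\theta$. The intersections of $z_\theta$ with $z_{\theta'}$ contribute an element of $\Q\La$. The remaining intersections are between the product part of $z_\theta$ and the pushed-in chains $v_k$. Therefore, with a sign depending only on orientation conventions,
$$
\pm\lambda(w_\theta,w_{\theta'})\equiv\sum_{j,k}\overline{\theta_j}\,\lambda(\gamma_j,v_k)\,\theta'_k\equiv\theta^*B\theta'\pmod{\Q\La}.
$$
Take $G=\pm\big(\lambda(w_\theta,w_{\theta'})\big)$.
\end{proof}

\section{The knots $J_n$}\label{sec:Jn}

Our aim in this section is the following theorem.

\begin{thm}\label{thm:main}
If $\rho_0(K)\neq0$ then, for every $n\ge0$, no non-zero multiple of $J_n(K)$ is rationally $(n.5)$-solvable. In particular $J_n(K)$ has infinite order in $\mathcal{C}$.
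\end{thm}

It is a special case of a statement about arbitrary sums.

\begin{thm}\label{thm:subset}
Let $K_1,\dots,K_N$ be knots, not necessarily distinct, and let $\epsilon_i=\pm1$. Suppose that $\#_{i=1}^N\epsilon_iJ_n(K_i)$ is rationally $(n.5)$-solvable. Then every index $i_0$ belongs to a subset $I\subset\{1,\dots,N\}$ such that
$$
\sum_{i\in I}\epsilon_i\,\rho_0(K_i)=0.
$$
\end{thm}

\begin{proof}[Proof that Theorem~\ref{thm:subset} implies Theorem~\ref{thm:main}]
Take all the $K_i$ equal to $K$ and all the $\epsilon_i$ equal. Then $|I|\rho_0(K)=0$ with $I$ non-empty.
\end{proof}

\begin{cor}\label{cor:independent}
If $J_n(K)$ and $J_n(K')$ are equal in $\mathcal{C}/\FF_{n.5}$, then $\rho_0(K)=\rho_0(K')$. If the numbers $\rho_0(K_i)$ are linearly independent over $\Q$, then the knots $J_n(K_i)$ are linearly independent in $\mathcal{C}/\FF_{n.5}$.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:independent}]
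Apply Theorem~\ref{thm:subset} to $J_n(K)\,\#-J_n(K')$, once with each choice of $i_0$. If $\rho_0(K)\ne\rho_0(K')$ then $I=\{i_0\}$ both times, so $\rho_0(K)=0=\rho_0(K')$, a contradiction. Next suppose that $\#_i\,a_iJ_n(K_i)\in\FF_{n.5}$ with $a_1\neq0$. Choosing $i_0$ among the copies of $K_1$ gives an integral relation $\sum b_i\rho_0(K_i)=0$ with $b_1\ne0$.
\end{proof}

Let $R=9_{46}$ and let $\eta_+,\eta_-$ be the meridians of its two bands, so that $J_m(K)$ is obtained from $R$ by infection along $\eta_\pm$ using $J_{m-1}(K)$. We use two standard facts about this pattern.

First, cutting the band encircled by $\eta_\pm$ turns $R$ into a trivial link of two components. The exterior $Y_\pm$ of the resulting ribbon disk is built on $M_R$ from a $2$-handle attached along $\eta_\pm$ and handles of higher index (see \cite[Section 6.2]{GS}). So $\eta_\pm$ normally generates the kernel of $\pi_1(M_R)\to\pi_1(Y_\pm)$.

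Second, for $m\ge1$ the knot $J_m(K)$ has Seifert matrix $\left(\begin{smallmatrix}0&2\\1&0\end{smallmatrix}\right)$. With suitable labelling, therefore,
$$
\Al(J_m(K))=\frac{\Q[t^{\pm1}]}{(t-2)}\oplus\frac{\Q[t^{\pm1}]}{(t^{-1}-2)},
$$
where $\eta_+$ and $\eta_-$ generate the respective summands. The value $\Bl(\eta_+,\eta_+)$ is annihilated by both $t-2$ and $t^{-1}-2$, so it is zero. Since $\Bl$ is non-singular,
\begin{equation}\label{eq:bl}
\Bl(\eta_+,\eta_-)=\frac{\kappa}{t^{-1}-2}\qquad\text{for some }\kappa\in\Q-\{0\}.
\end{equation}

Before giving the induction we describe the idea for $n=2$. A slice disk for $J_2(K)$ gives a metabelian group in which the meridian $x$ of one copy of $J_1(K)$ survives. In the next Alexander module, at least one of the two band meridians of that copy survives. If both do, then a metabelian $\rho$-invariant of $R$ enters the calculation, and this is the source of the constant $D$ in \cite{CHL09}. But these two curves are annihilated by $x-2$ and $x^{-1}-2$ respectively. As long as $x$ is not conjugate to $x^{-1}$, we can pass to a quotient that kills one curve and keeps the other. The coefficient system then extends over $Y_+$ or $Y_-$, and $R$ contributes nothing.

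Killing selected torsion in higher-order modules is the method of \cite{CHL11}. What is different here is that the torsion to be kept is specified by a single conjugacy class, and is not invariant under the involution. The following condition allows the process to be repeated.

\begin{defn}
A \textbf{marked group} $(\La,A,x)$ consists of a PTFA group $\La$, an abelian normal subgroup $A$ with $\La/A$ torsion-free, and an element $x\in A-\{1\}$ whose centralizer in $\La$ is $A$.
\end{defn}

If $(\La,A,x)$ is marked then so is $(\La,A,x^{-1})$. For $x\in A$ we write $\pp_x$ for the ideal $(x-2)\Q A$.

\begin{lem}\label{lem:prime}
Let $A$ be a torsion-free abelian group and let $x\in A-\{1\}$. Then $\pp_x$ is prime and $A\to\Q A/\pp_x$ is injective. In particular, if $x'\in A$ and $x'-2\in\pp_x$, then $x'=x$.
\end{lem}

\begin{proof}
Both claims pass to direct limits, so we may assume that $A$ is finitely generated. Choose a basis $z_1,\dots,z_k$ with $x=z_1^a$ and $a\ge1$. By Eisenstein's criterion,
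$$
\Q A/\pp_x\cong\Q(2^{1/a})[z_2^{\pm1},\dots,z_k^{\pm1}],\qquad z_1\mapsto2^{1/a}.
$$
This is a domain, and distinct elements of $A$ have distinct images in it.
\end{proof}

\begin{lem}\label{lem:separate}
Let $(\La,A,x)$ be a marked group, let $H$ be a $\Q\La$-module, and let $y\in H$ have annihilator $\pp_x$ in $\Q A$. Then $H$ has a $\Q\La$-submodule $T$ with the following properties.
\begin{enumerate}
\item In $H/T$ we have $yg\ne y$ for every $g\in\La-\{1\}$. In particular $y\notin T$.
\item If $a\in A$ and $y_\pm\in H$ satisfy $y_+(a-2)=0=y_-(a^{-1}-2)$, then $y_+\in T$ or $y_-\in T$.
\end{enumerate}
\end{lem}

\begin{proof}
Put
$$
S=\Q A-\bigcup_{g\in\La}\pp_{g^{-1}xg},\qquad T=\{v\in H\mid vp=0\text{ for some }p\in S\}.
$$
By Lemma~\ref{lem:prime}, $S$ is a multiplicative subset of the commutative ring $\Q A$, so $T$ is a $\Q A$-submodule. Since $S$ is invariant under conjugation and $(vg)(g^{-1}pg)=vpg$, it is a $\Q\La$-submodule.

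The prime ideal $\pp_x$ misses $S$, so the annihilator in $\Q A$ of the image of $y$ in $H/T$ is still $\pp_x$. That of $yg$ is then $\pp_{g^{-1}xg}$. Suppose $yg=y$ in $H/T$. Then $g^{-1}xg-2\in\pp_x$, so $g$ centralizes $x$ by Lemma~\ref{lem:prime}, and hence $g\in A$. Now $g-1\in\pp_x$, so $g=1$ by the same lemma. This proves (1).

If (2) fails, then neither $a-2$ nor $a^{-1}-2$ lies in $S$. By Lemma~\ref{lem:prime}, both $a$ and $a^{-1}$ are conjugate to $x$, so $g^{-1}xg=x^{-1}$ for some $g$. Then $g^2$ centralizes $x$ and lies in $A$. As $\La/A$ is torsion-free, $g\in A$. Thus $x=x^{-1}$, which is impossible.
\end{proof}

Assume now the hypotheses of Theorem~\ref{thm:subset}. Let $V$ be a rational $(n.5)$-solution for $L=\#_i\,\epsilon_iJ_n(K_i)$, let $2h=\beta_2(V)$, and fix $i_0$.

\begin{prop}\label{prop:induction}
For each $0\le k\le n$ there is a $4$-manifold $W_k$, obtained from $V$ by successively attaching capped cobordisms, whose boundary consists of $2^k$ copies of $\epsilon_iM_{J_{n-k}(K_i)}$ for each index $i$. Moreover there are a PTFA group $\La_k$ with $\La_k^{(k+1)}=1$, an abelian normal subgroup $A_k$, and an epimorphism $\phi_k:\pi_1(W_k)\to\La_k$ such that:
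\begin{enumerate}
\item the fundamental group of each boundary component maps into $A_k$;
\item for each $i$, $\phi_k$ is non-trivial on at most one boundary component of index $i$;
\item the meridian of some boundary component of index $i_0$ maps to an element $x$ for which $(\La_k,A_k,x)$ is a marked group.
\end{enumerate}
\end{prop}

\begin{proof}[Proof that Proposition~\ref{prop:induction} implies Theorem~\ref{thm:subset}]
The restriction of $\phi_n$ to $M_L$ extends over $V$, and $\La_n^{(n+1)}=1$. So $\rho(M_L,\phi_n)=0$ by Theorem~\ref{thm:COT}. Applying Lemma~\ref{lem:Z}(2) to each capped cobordism gives $\rho(\partial W_n,\phi_n)=0$. Let $I$ be the set of indices of the boundary components on which $\phi_n$ is non-trivial. By (1), (2) and Proposition~\ref{prop:facts}(4),
$$
\rho(\partial W_n,\phi_n)=\sum_{i\in I}\epsilon_i\rho_0(K_i).
$$
By (3), $i_0\in I$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:induction}]
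Let $W_0$ be the union of $V$ and the capped cobordism for the connected sum. Then $H_1(W_0;\Q)\cong\Q$ is generated by the meridian of any boundary component, so we may take $\La_0=A_0=H_1(W_0)/\text{torsion}\cong\Z$.

Suppose that $W_k$ and $\phi_k$ have been constructed, with $k<n$. Let $\Pi=\ker\phi_k$ and
$$
H=H_1(W_k;\Q\La_k)=(\Pi/[\Pi,\Pi])\otimes\Q,
$$
on which $\La_k$ acts by conjugation. Join each boundary component $M$ to the basepoint by a path, and let $x_M\in A_k$ be the image of its meridian. By (1), $\pi_1(M)^{(1)}$ maps into $\Pi$. Hence the curves $\eta_\pm\subset M$ define classes $y^M_\pm\in H$, and the relations in the Alexander module give
\begin{equation}\label{eq:relations}
y_+^M(x_M-2)=0=y_-^M(x_M^{-1}-2).
\end{equation}
For the component singled out in (3), write simply $x$ and $y_\pm$.

\emph{Step 1: either $y_+$ has annihilator $\pp_x$ in $\Q A_k$, or $y_-$ has annihilator $\pp_{x^{-1}}$.} If not, then by \eqref{eq:relations} there are $p\in\Q A_k-\pp_x$ and $p'\in\Q A_k-\pp_{x^{-1}}$ with $y_+p=0=y_-p'$. Apply Theorem~\ref{thm:rank} to $W_k$, with the knot exterior in the chosen component, the lifts of $\eta_\pm$, and $\Theta=\operatorname{diag}(p,p')$. Since $\La_k^{(n)}=1$, Lemma~\ref{lem:invertible} supplies the $2h$ classes. By Lemma~\ref{lem:Z}(3) and Proposition~\ref{prop:facts}(2),
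$$
r(W_k,\phi_k)=r(V,\phi_k)\le2h.
$$
So $G=0$, and \eqref{eq:bl} gives $\overline{p}\,(x^{-1}-2)^{-1}p'\in\Q\La_k$. That is, $\overline{p}p'\in(x^{-1}-2)\Q\La_k$. Discarding the terms supported outside $A_k$, we find $\overline{p}p'\in\pp_{x^{-1}}$. But this ideal is prime and contains neither $\overline{p}$ nor $p'$. This contradiction completes Step 1.

\emph{Step 2: the next group.} By Step 1, Lemma~\ref{lem:separate} applies either to $(\La_k,A_k,x)$ with $y=y_+$, or to $(\La_k,A_k,x^{-1})$ with $y=y_-$. Let $T\subset H$ be the resulting submodule. The kernel $\Pi'$ of $\Pi\to H/T$ is normal in $\pi_1(W_k)$. Put
$$
\La_{k+1}=\pi_1(W_k)/\Pi',\qquad A_{k+1}=\Pi/\Pi'\subset H/T,
$$
and let $\phi_{k+1}$ be the quotient map. Then $A_{k+1}$ is torsion-free abelian and $\La_{k+1}/A_{k+1}=\La_k$. So $\La_{k+1}$ is PTFA and $\La_{k+1}^{(k+2)}=1$. The class $y$ is represented by a loop in $\Pi$, so its image lies in $A_{k+1}$. By Lemma~\ref{lem:separate}(1), $(\La_{k+1},A_{k+1},y)$ is a marked group.

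\emph{Step 3: the next manifold.} Let $M$ be any component of $\partial W_k$. By \eqref{eq:relations} and Lemma~\ref{lem:separate}(2), there is a sign $\delta$, depending on $M$, such that $\phi_{k+1}$ kills $\eta_\delta\subset M$. Attach to $M$ the suitably oriented capped cobordism built from $Y_\delta$. Doing this for every $M$ gives $W_{k+1}$, whose boundary is as required.

The groups of the two infecting knot exteriors in $M$ are normally generated by $\eta_+$ and by $\eta_-$, both of which lie in $\Pi$. So $\phi_{k+1}$ maps these groups into the abelian group $A_{k+1}$, and kills their longitudes. By Lemma~\ref{lem:Z}(1), $\phi_{k+1}$ extends over $W_{k+1}$.

The two new boundary components arising from $M$ have their groups mapped into $A_{k+1}$, which is (1). Their meridians map to the classes of $y^M_+$ and $y^M_-$ in $H/T$, so (3) follows from Step 2. At least one of these two classes is zero. If $x_M=1$ then both are zero, by \eqref{eq:relations}. Since the group of a zero surgery is normally generated by the meridian, (2) for $k$ implies (2) for $k+1$.

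This completes the proof of Proposition~\ref{prop:induction}, and with it the proofs of Theorems~\ref{thm:subset} and~\ref{thm:main}.
\end{proof}

\section{Iterated doubling and the slice genus}\label{sec:genus}

We turn to the knots $P_n(K)=\RR_n\circ\dots\circ\RR_1(K)$, where $n\geq1$.

\begin{thm}\label{thm:genus}
Suppose that $\RR_1$ has a pole and that, for $2\le j\le n$, $\RR_j$ has a pole that is a root of unity of order $d_j$. Put $c_1=1$ and $c_j=1+2d_jc_{j-1}$, and let $C$ be the Cheeger--Gromov constant of the zero surgery on $P_n(U)$. If $|\rho_0(K)|>C$ then, for all $N\in\Z$ and all $L\in\FF_{n.5}$,
$$
g_4\big(NP_n(K)\,\#\,L\big)\ \ge\ \frac{|\rho_0(K)|-C}{4+2c_n|\rho_0(K)|}\,|N|.
$$
\end{thm}

\begin{cor}\label{cor:genus}
For every $n\ge1$ there is a knot $J\in\FF_n$ of Seifert genus two such that $g_4(NJ\,\#\,L)\ge |N|/12^n$ for all $N\in\Z$ and all $L\in\FF_{n.5}$.
\end{cor}

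\begin{proof}[Proof of Corollary~\ref{cor:genus}]
The Alexander module of the trefoil $T_{2,3}$ is the simple module $\Q[t^{\pm1}]/(t^2-t+1)$. Hence it is generated by one of the band meridians $\eta$ of a genus one Seifert surface, and $\Bl(\eta,\eta)\neq0$ by non-singularity. Let every $\RR_j$ be the operator given by the square knot $T_{2,3}\#-T_{2,3}$ and the curve $\eta$ in its first summand. Then $d_j=6$ and $c_n=(12^n-1)/11$.

Since $|\rho_0(T_{2,3})|=4/3$, we may take $K$ to be a sum of an even number of copies of $T_{2,3}$ with $|\rho_0(K)|\ge\max(2C,2)$. As $K$ has Arf invariant zero, $J=P_n(K)$ lies in $\FF_n$ by Proposition~\ref{prop:solvable}. It has a genus two Seifert surface, because $\eta$ misses that of the square knot, and its Alexander polynomial has degree four. The coefficient of $|N|$ in Theorem~\ref{thm:genus} is at least $1/(4+4c_n)\ge12^{-n}$.
\end{proof}

The exterior of $P_n(K)$ contains copies of the exterior of $P_{n-1}(K)$, and so on down to copies of the exterior of $K$. Following \cite{CHL07}, we call the meridians of these innermost copies \emph{clones}. The group of each exterior in this hierarchy maps into the commutator subgroup of the one before, so the clones lie in the $n^{th}$ derived subgroup. Moreover $P_n(K)$ is obtained from $P_n(U)$ by infection along its clones, using $K$ each time (compare \cite[Proposition 4.7]{CHL07}). In view of Lemma~\ref{lem:additivity}, we must show that a surface of small genus can kill all the clones in only a few summands of $NP_n(K)$.

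For $n=1$ one does this by counting generators of modules over $\Q[t^{\pm1}]$. As explained in \cite{CMP}, the obstacle for larger $n$ has been the lack of a similar count over noncommutative rings. We avoid those rings by passing to a long compact piece of an infinite cyclic cover, finding a new infinite cyclic cover of that piece, and repeating. The construction resembles the towers of Howie \cite{Ho}. The roots of unity ensure that the new cover unwraps a definite proportion of the lifted knot exteriors in the same way.

Say that a loop or a connected surface in a space $X$ has \textbf{depth $k$} if its fundamental group maps into $\pi^{(k)}_r$, where $\pi$ is the fundamental group of the component of $X$ containing it. For $\phi\in H^1(X;\Z)$, let $X_\infty$ be the associated, possibly disconnected, $\Z$-cover. We use two properties of depth.
\begin{itemize}
\item[(D1)] A loop or surface of depth $k\ge1$ in $X$ lifts to $X_\infty$, and its lifts have depth $k-1$. This holds because $\pi^{(1)}_r\subset\ker\phi$ and $\pi^{(k)}_r=(\pi^{(1)}_r)^{(k-1)}_r$.
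\item[(D2)] A loop or compact surface of depth $k$ in $X_\infty$ has depth $k$ in some compact subset. This holds because membership of an element in a term of the rational derived series is witnessed by finitely many loops and homotopies.
\end{itemize}
A \textbf{dual pair} in a $4$-manifold consists of two closed connected oriented surfaces, embedded in the interior with trivial normal bundles, that meet transversely in one point. It has depth $k$ if both surfaces do.

\begin{thm}\label{thm:count}
Let $\RR_1,\dots,\RR_n$ and $c_n$ be as in Theorem~\ref{thm:genus}, and let $K$ be any knot. Let $X$ be a $4$-manifold, possibly disconnected, let $\phi\in H^1(X;\Z)$, and let $b$ be the rank of $H_2(X_\infty;\Q)$ over $\Q[\Z]$. Suppose that
\begin{enumerate}
\item $X$ contains $h$ disjoint dual pairs of depth $n$;
\item $\partial X$ contains $N$ disjoint copies of the exterior of $P_n(K)$, and $\phi$ takes the same value $q>0$ on all of their meridians;
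\item every clone in each of these copies has depth $n+1$ in $X$.
\end{enumerate}
Then $N\le c_n(b-2h)$.
\end{thm}

\begin{proof}[Proof that Theorem~\ref{thm:count} implies Theorem~\ref{thm:genus}]
Write $J=P_n(K)$. Since $g_4$ is unchanged by taking the concordance inverse, we may assume $N>0$. Let $L'=NJ\,\#\,L$ bound a locally flat surface $\Sigma\subset B^4$ of genus $g$.

We first recall a standard construction (see \cite{Cha08,CMP}). The exterior of $\Sigma$ has first homology $\Z$ and Euler characteristic $2g$. Its boundary is the union of the exterior of $L'$ and $\Sigma\times S^1$, and we choose the framing so that $H_1(\Sigma\times\{1\})$ maps to zero in the homology of the exterior. Identify $\Sigma$ with the complement of a disk in the boundary of a genus $g$ handlebody, and attach the product of the handlebody and $S^1$ along $\Sigma\times S^1$. The result $V'$ has $\partial V'=M_{L'}$, $H_1(M_{L'})\cong H_1(V')$ and Euler characteristic $2g$. By duality $\beta_3(V')=0$, so $\beta_2(V')=2g$.

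Let $Z$ be the capped cobordism from $M_{L'}$ to $M_L$ and $N$ copies of $M_J$. Let $V$ be an $(n.5)$-solution for $L$, with $\beta_2(V)=2h$. Put
$$
W=V'\cup-Z\cup-V.
$$
Its boundary consists of copies $M^1,\dots,M^N$ of $M_J$, and their meridians all represent the same generator of $H_1(W)\cong\Z$. With $\Q(t)$ coefficients, all the zero surgeries involved are acyclic, and $H_2(Z)=0$ by Lemma~\ref{lem:Z}(2). By Mayer--Vietoris and Proposition~\ref{prop:facts}(2),
$$
\dim H_2(W;\Q(t))\le2g+2h.
$$
Also $V\subset W$ contains $h$ disjoint dual pairs of depth $n$.

Let $\psi$ be the quotient map from $\pi=\pi_1(W)$ to $\pi/\pi^{(n+1)}_r$, and let $e_i$ be the number of clones in $M^i$ that are not killed by $\psi$. Apply Theorem~\ref{thm:count} to $W$ and the knot exteriors in those $M^i$ for which $e_i=0$. It shows that there are at most $2gc_n$ such $i$. Thus $\sum e_i\ge N-2gc_n$, and Lemma~\ref{lem:additivity} gives
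$$
\Big|\sum_i\rho(M^i,\psi)\Big|\ \ge\ (N-2gc_n)|\rho_0(K)|-NC.
$$
On the other hand, $\rho(M_L,\psi)=0$ by Theorem~\ref{thm:COT}. So Lemma~\ref{lem:Z}(2) and Proposition~\ref{prop:facts}(1),(2) give
$$
\Big|\sum_i\rho(M^i,\psi)\Big|=|\rho(M_{L'},\psi)|\le2\beta_2(V')=4g.
$$
Together these yield $g\,(4+2c_n|\rho_0(K)|)\ge N(|\rho_0(K)|-C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We use induction on $n$. By (D1), the dual pairs and the clones lift to $X_\infty$, and
\begin{itemize}
\item[$(*)$] in $X_\infty$, the lifted dual pairs have depth $n-1$ and the lifted clones have depth $n$.
\end{itemize}
The hypotheses on depth will be used only through $(*)$.

Let $\tau$ generate the deck group and put $t=\tau^q$. The $q$-fold cover $X_\infty/\langle t\rangle$ of $X$ contains $qh$ lifted dual pairs and $qN$ lifted knot exteriors, whose meridians correspond to $t$. The rank of $H_2(X_\infty;\Q)$ over $\Q[t^{\pm1}]$ is $qb$. Replacing $X$ by this cover changes neither $(*)$ nor the desired inequality, so we assume from now on that $q=1$.

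\emph{Step 1: a rank inequality.} Choosing one lift of each dual pair gives $2h$ classes in $H_2(X;\Q[t^{\pm1}])$ with hyperbolic intersection matrix. In particular $b\geq r(X,\phi)\ge2h$. Let $\RR_n$ have $s$ infection curves, and let $\gamma_1,\dots,\gamma_{Ns}$ consist of one lift of each of them in each of the $N$ exteriors. Infection along curves of linking number zero does not change the Alexander module or the Blanchfield form \cite{LM}. So the matrix $B$ of Section~\ref{sec:blanchfield} is block diagonal, with $N$ blocks whose entries represent the values $\Bl(\eta_i,\eta_j)$ for $\RR_n$, up to factors $\pm t^k$.

Let $\zeta$ be the given pole of $\RR_n$, and let $e\ge1$ be the largest order of a pole at $\zeta$ among these values. Let $B_\zeta$ be the value of $(t-\zeta)^eB$ at $t=\zeta$. Each of its blocks is non-zero, so $\rank B_\zeta\ge N$.

Let $\Theta$ be a matrix of relations and let $G$ be as in Theorem~\ref{thm:rank}. The entries of $\Theta^*B\Theta-G$ are Laurent polynomials. Hence $(t-\zeta)^eG$ is regular at $\zeta$, with value $\Theta(\zeta^{-1})^TB_\zeta\Theta(\zeta)$. Evaluation cannot increase rank, so
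\begin{equation}\label{eq:rank}
\rank\big(\Theta(\zeta^{-1})^TB_\zeta\,\Theta(\zeta)\big)\le b-2h.
\end{equation}

If $n=1$, the $\gamma_j$ are lifted clones. By $(*)$ they vanish in $H_1(X_\infty;\Q)$, so we may take $\Theta$ to be the identity. Then \eqref{eq:rank} gives $N\le b-2h$, which is the base case.

Suppose now that $n\ge2$. Then $\zeta$ is a root of the cyclotomic polynomial $f$ of order $d=d_n$. Let $\mathcal{M}\subset H_1(X_\infty;\Q)$ be the $\Q[t^{\pm1}]$-submodule generated by the $\gamma_j$, and let $\nu$ be the dimension of $\mathcal{M}/\mathcal{M}f$ over the field $\Q[t^{\pm1}]/(f)$. Take $\Theta$ to be a presentation matrix of $\mathcal{M}$ on the generators $\gamma_j$. Both $\zeta$ and $\zeta^{-1}$ are roots of $f$, so $\Theta(\zeta)$ and $\Theta(\zeta^{-1})$ have rank $Ns-\nu$. By Sylvester's rank inequality, the left side of \eqref{eq:rank} is at least $\rank B_\zeta-2\nu$. Therefore
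\begin{equation}\label{eq:nu}
N\le(b-2h)+2\nu.
\end{equation}
It remains to prove that $\nu\le dc_{n-1}(b-2h)$.

\emph{Step 2: a cohomology class on $X_\infty$.} Renumber so that $\gamma_1,\dots,\gamma_\nu$ give a basis of $\mathcal{M}/\mathcal{M}f$. Choose a $\Q$-linear map $\mathcal{M}/\mathcal{M}f\to\Q$ taking the value $1$ on each of them. Compose it with the projection from $\mathcal{M}$, and extend arbitrarily to a $\Q$-linear map
$$
\xi:H_1(X_\infty;\Q)\to\Q.
$$
No equivariance is required of the extension. Since $t^d$ acts trivially on $\mathcal{M}/\mathcal{M}f$,
$$
\xi(\gamma_jt^{dk})=1\qquad\text{for }1\le j\le\nu,\ k\in\Z.
$$
The class $\phi$ vanishes on the copies of the exterior of $P_{n-1}(K)$ inside our $N$ exteriors, so these copies lift to $\partial X_\infty$. The lifts are disjoint, and their meridians are the curves $\gamma_jt^k$. Call a lift \emph{selected} if its meridian is $\gamma_jt^{dk}$ with $j\le\nu$.

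\emph{Step 3: compact pieces of $X_\infty$.} Represent $\phi$ by a map $X\to\mathbb{R}/\Z$ transverse to $0$ \cite[Chapter 9]{FQ}, and let the $3$-manifold $F$ be the preimage of $0$. Let $X_m$ be the preimage of $[0,m]$ under the lifted map $X_\infty\to\mathbb{R}$. It is a compact $4$-manifold. Below, $O(1)$ denotes a quantity bounded independently of $m$.

We claim that
\begin{equation}\label{eq:betti}
\beta_2(X_m)\le bm+O(1).
\end{equation}
Use rational coefficients. The $m$-fold cover $\widehat X_m=X_\infty/\langle t^m\rangle$ is obtained from $X_m$ by identifying two copies of $F$. So there is an exact sequence $H_2(F)\to H_2(X_m)\to H_2(\widehat X_m)$, and $\beta_2(X_m)\le\beta_2(\widehat X_m)+\beta_2(F)$. There is also an exact sequence
$$
H_2(X_\infty)\xrightarrow{t^m-1}H_2(X_\infty)\to H_2(\widehat X_m)\to H_1(X_\infty)\xrightarrow{t^m-1}H_1(X_\infty).
$$
Each $H_i(X_\infty)$ is finitely generated over $\Q[t^{\pm1}]$, so it is the sum of a free module and a torsion module of finite dimension over $\Q$. The cokernel of the first map thus has dimension $bm+O(1)$, and the kernel of the last has dimension $O(1)$. This proves \eqref{eq:betti}.

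The lifted dual pairs, knot exteriors and clones fall into finitely many orbits under $t$. By $(*)$ and (D2), each lifted dual pair or clone has its stated depth within a compact subset of $X_\infty$, and we can use translates of one compact set for a whole orbit. Any compact set has $m-O(1)$ of its translates lying over the open interval $(0,m)$, and these translates are consecutive. It follows that
\begin{itemize}
\item $X_m$ contains at least $hm-O(1)$ disjoint dual pairs that have depth $n-1$ in $X_m$;
\item $\partial X_m$ contains at least $\nu m/d-O(1)$ selected exteriors of $P_{n-1}(K)$, all of whose clones have depth $n$ in $X_m$.
\end{itemize}

\emph{Step 4: the induction.} Since $X_m$ is compact, some positive multiple of the restriction of $\xi$ is a class in $H^1(X_m;\Z)$. It takes the same positive value on the meridians of all the selected exteriors in $X_m$. By Proposition~\ref{prop:facts}(2), the second homology of the associated $\Z$-cover has rank at most $\beta_2(X_m)$. The inductive hypothesis, applied to $X_m$ and this class, together with \eqref{eq:betti}, gives
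$$
\frac{\nu m}{d}\le c_{n-1}(bm-2hm)+O(1).
$$
Divide by $m$ and let $m\to\infty$ to obtain $\nu\le dc_{n-1}(b-2h)$. By \eqref{eq:nu},
$$
N\le(1+2dc_{n-1})(b-2h)=c_n(b-2h).
$$
This completes the proof of Theorem~\ref{thm:count}, and hence of Theorem~\ref{thm:genus}.
\end{proof}

\section{The $(n)$-solvable Filtration and its Signature Obstruction}\label{sec:filtration}

Here we record the definitions and the known results about the filtration that were used above. We state the integral definition in the form given in \cite[Definition 2.3]{CHL11}; see \cite[Section 8]{COT} for the original.

\begin{defn}
An \textbf{$(n)$-solution} for a knot $K$ is a $4$-manifold $V$ with $\partial V=M_K$ such that $H_1(M_K)\to H_1(V)$ is an isomorphism and $H_2(V)$ has a basis represented by disjoint dual pairs $(\ell_j,\ell_j^*)$, $1\le j\le h$, whose fundamental groups map into $\pi_1(V)^{(n)}$. It is an \textbf{$(n.5)$-solution} if, in addition, each $\pi_1(\ell_j)$ maps into $\pi_1(V)^{(n+1)}$. The classes of knots having such solutions form the subgroups $\FF_n$ and $\FF_{n.5}$ of $\mathcal{C}$.
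\end{defn}

Write $\lambda_k$ for the intersection form of $V$ over $\Q[\pi_1(V)/\pi_1(V)^{(k)}]$.

\begin{defn}[{\cite[Section 4]{COT}}]
A \textbf{rational $(n.5)$-solution} for $K$ is a $4$-manifold $V$ with $\partial V=M_K$ such that $H_1(M_K;\Q)\to H_1(V;\Q)$ is an isomorphism, $\beta_2(V)=2h$, and there are based immersed surfaces $\ell_j$ and $\ell_j^*$, $1\le j\le h$, whose fundamental groups map into $\pi_1(V)^{(n+1)}$ and $\pi_1(V)^{(n)}$ respectively, with
$$
\lambda_{n+1}(\ell_i,\ell_j)=0,\qquad\lambda_n(\ell_i,\ell^*_j)=\delta_{ij}.
$$
If one exists, $K$ is \textbf{rationally $(n.5)$-solvable}.
\end{defn}

The exterior of a slice disk is an $(n.5)$-solution for every $n$, with $h=0$. Every $(n.5)$-solution is a rational $(n.5)$-solution.

\begin{lem}\label{lem:invertible}
Let $V$ be a rational $(n.5)$-solution with $\beta_2(V)=2h$, contained in a $4$-manifold $W$. Let $\pi_1(W)\to\La$ be a homomorphism with $\La^{(n)}=1$. Then $H_2(W;\Q\La)$ contains $2h$ classes whose intersection matrix is invertible over $\Q\La$.
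\end{lem}

\begin{proof}
On $V$ the homomorphism factors through $\pi_1(V)/\pi_1(V)^{(n)}$. So the $\ell_j$ and $\ell^*_j$ define classes in $H_2(W;\Q\La)$, and their intersection matrix has the form $\left(\begin{smallmatrix}0&I\\I&*\end{smallmatrix}\right)$.
\end{proof}

\begin{prop}[{\cite[Proposition 3.1]{COT2}, \cite[Theorem 4.12]{CHL07}}]\label{prop:solvable}
If $\RR_1,\dots,\RR_n$ are doubling operators and $K$ has Arf invariant zero, then $\RR_n\circ\dots\circ\RR_1(K)\in\FF_n$.
\end{prop}

\begin{thm}[Cochran--Orr--Teichner {\cite[Theorem 4.2]{COT}}]\label{thm:COT}
Let $V$ be a rational $(n.5)$-solution for $K$, and let $\G$ be a PTFA group with $\G^{(n+1)}=1$. Then $\rho(M_K,\phi)=0$ for every $\phi:\pi_1(M_K)\to\G$ that extends over $\pi_1(V)$.
\end{thm}

\end{document}
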